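\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Singular integrals beyond the curvature method]{Singular integrals beyond the curvature method: new ranges of rectifiability\\ and an interval of counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k_t(z)=(\Re z)^3/|z|^4+t\Re z/|z|^2$. Chunaev, Mateu and Tolsa showed that $L^2$-boundedness of the associated operator on a set of finite length implies rectifiability if $t<-\sqrt2$ or $t>-t_0$, where $t_0>0$ is an unspecified constant. Counterexamples were known for $t=-1$ and $t=-3/4$. We prove the implication for $t\le-1.39$ and for $t\ge-1/8$, and we disprove it for every $t\in[-6/5,-1/2]$. In particular, it fails for some kernels that are pointwise comparable to the real part of the Cauchy kernel. We also prove an inequality for permutations conjectured by the same authors, which extends their theorem to kernels of all orders.
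\end{abstract}
\maketitle

\section{Introduction}

We first fix the terminology. A \emph{kernel} is a smooth odd function on $\C\setminus\{0\}$, homogeneous of degree $-1$. A positive Radon measure $\mu$ has \emph{linear growth} with constant $C_*$ if $\mu(B(z,r))\le C_*r$ for all discs. For a kernel $K$ put
$$
T_{K,\eps}f(z)=\int_{|z-\zeta|>\eps}K(z-\zeta)f(\zeta)\,d\mu(\zeta).
$$
The operator $T_K$ is \emph{$L^2(\mu)$-bounded} if these truncations are bounded uniformly in $\eps>0$.

A set is \emph{rectifiable} if countably many Lipschitz graphs cover $\HH$-almost all of it. It is \emph{purely unrectifiable} if it meets each such graph in zero length. A measure is \emph{AD-regular} if $\mu(B(z,r))\approx r$ for $z\in\spt\mu$ and $0<r<\operatorname{diam}\spt\mu$. It is \emph{uniformly rectifiable} if, in addition, its support lies in an AD-regular curve. By David's theorem \cite{D}, every $T_K$ is bounded with respect to a uniformly rectifiable measure.

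The converse depends on the kernel. Write
$$
\kappa_n(z)=\frac{(\Re z)^{2n-1}}{|z|^{2n}},\qquad n\in\mathbb N .
$$
The next result is due to Mattila, Melnikov and Verdera and to David and L\'eger for the Cauchy kernel, and to Chousionis, Mateu, Prat and Tolsa for $\kappa_n$.

\begin{theoremA}[\cite{MMV,L,CMPT}]\label{A}
Let $K(z)=1/z$ or $K=\kappa_n$.
\begin{itemize}
\item[(i)] If $E$ is a Borel set with $0<\HH(E)<\infty$ and $T_K$ is $L^2(\HH\lfloor E)$-bounded, then $E$ is rectifiable.
\item[(ii)] An AD-regular measure $\mu$ is uniformly rectifiable if and only if $T_K$ is $L^2(\mu)$-bounded.
\end{itemize}
\end{theoremA}

The proofs use the curvature method of Melnikov and Verdera \cite{M,MV}. For real kernels $K,L$ define the \emph{mixed permutations}
$$
p_{K,L}(z_1,z_2,z_3)=\frac12\sum_{\pi\in\mathfrak S_3}K(z_{\pi_1}-z_{\pi_2})\,L(z_{\pi_1}-z_{\pi_3}),\qquad p_K=p_{K,K}.
$$
Then $4p_{\kappa_1}$ is the squared Menger curvature of the triple. The method requires $p_K\ge0$. Chunaev \cite{Ch} showed that for
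$$
k_t=\kappa_2+t\kappa_1,\qquad t\in\mathbb R,
$$
this holds exactly when $t\notin(-2,0)$. Chunaev, Mateu and Tolsa then treated two parts of the remaining interval.

\begin{theoremA}[\cite{CMT1,CMT2}]\label{B}
There is $t_0>0$ such that {\rm(i)} and {\rm(ii)} hold for $K=k_t$ whenever $t\in(-2,-\sqrt2)\cup(-t_0,0)$.
\end{theoremA}

The first interval comes from the inequality $p_{\kappa_2}\le2p_{\kappa_1}$ and a perturbation argument \cite{CMT1}. The second comes from a long corona decomposition \cite{CMT2}, which provides no numerical value of $t_0$. In the other direction, (i) fails for $t=-1$ by Huovinen \cite{H} and for $t=-3/4$ by Jaye and Nazarov \cite{JN}. As far as we know, no other value of $t$ had been settled.

\section{Main results}

Our first theorem extends the range of \cite{CMT1} past $-\sqrt2$ and gives an explicit range on the other side.

\begin{theorem}\label{T1}
Let $t\in(-\infty,-1.39]\cup[-1/8,\infty)$. For every finite measure $\mu$ with linear growth and every $\eps>0$,
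\begin{equation}\label{main}
\|T_{\kappa_1,\eps}1\|_{L^2(\mu)}\le C(t)\Big(\|T_{k_t,\eps}1\|_{L^2(\mu)}+C_*\sqrt{\mu(\C)}\Big).
\end{equation}
For any $\mu$ with linear growth, $T_{k_t}$ is $L^2(\mu)$-bounded if and only if the Cauchy transform is. Statements {\rm(i)} and {\rm(ii)} hold for $K=k_t$.
\end{theorem}

The case $t=0$ of \eqref{main} is the main estimate of \cite{CMT2}. Here it follows from one trigonometric inequality.

For $t<-1$ the ratio $k_t/\kappa_1$ stays between two negative constants, so one might expect Theorem~\ref{T1} to persist up to $t=-1$. It does not.

\begin{theorem}\label{T2}
For every $t\in[-6/5,-1/2]$ there is a compact purely unrectifiable set $E$ with $0<\HH(E)<\infty$ such that $T_{k_t}$ is $L^2(\HH\lfloor E)$-bounded.
\end{theorem}

Finally, we prove the conjecture stated in Remarks 1 and 4 of \cite{CMT1}. It is shown there that the constant $N/n$ below cannot be lowered.

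\begin{theorem}\label{T3}
If $n\le N$, then $p_{\kappa_N}\le\frac Nn\,p_{\kappa_n}$ pointwise. Consequently, {\rm(i)} and {\rm(ii)} hold for $K=\kappa_N+t\kappa_n$ whenever $|t|>\sqrt{N/n}$.
\end{theorem}

We use two further known results. The first is the non-homogeneous $T1$ theorem of Nazarov, Treil and Volberg; see \cite[Chapter 9]{T}. The second is the case $b=1$ of their big piece $Tb$ theorem \cite{NTV}; a proof for general kernels is written out in \cite{FV}.

\begin{theoremA}\label{C}
Let $K$ be a kernel and let $\mu$ have linear growth.
\begin{itemize}
\item[(a)] If $\|T_{K,\eps}\chi_Q\|_{L^2(\mu\lfloor Q)}\le C\sqrt{\mu(Q)}$ for all squares $Q$ and all $\eps>0$, then $T_K$ is $L^2(\mu)$-bounded.
\item[(b)] If $\mu\ne0$ has compact support and $\sup_\eps|T_{K,\eps}1|\in L^1(\mu)$, then $T_K$ is $L^2(\mu\lfloor G)$-bounded for some $G$ with $\mu(G)>0$.
\end{itemize}
\end{theoremA}

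All decimals in the paper are exact, and the numerical steps can be checked by hand.

\section{The proof of Theorems \ref{T1} and \ref{T3}}

The plan is to pair $T_{k_t}1$ with a different singular integral, chosen so that the mixed permutations are positive. We begin with the polarized Melnikov--Verdera identity, which needs no sign condition.

\begin{lemma}\label{LMV}
For real kernels $K,L$ and a finite measure $\mu$ with linear growth,
$$
\int T_{K,\eps}1\cdot T_{L,\eps}1\,d\mu=\frac13\iiint_{\min_{i\ne j}|z_i-z_j|>\eps}p_{K,L}\,d\mu\,d\mu\,d\mu+O\big(C_*^2\mu(\C)\big).
$$
\end{lemma}

\begin{proof}
The left side is the integral of $K(z_1-z_2)L(z_1-z_3)$ over $|z_1-z_2|,|z_1-z_3|>\eps$. Where $|z_2-z_3|>\eps$, we symmetrize. On the rest of the domain $|z_1-z_3|\ge|z_1-z_2|/2$. Hence that part is at most a constant times
$$
C_*\eps\iint_{|z_1-z_2|>\eps}|z_1-z_2|^{-2}\,d\mu\,d\mu\lesssim C_*^2\mu(\C).\qedhere
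$$
\end{proof}

By continuity, it suffices to prove pointwise inequalities for non-degenerate triangles without vertical sides. Let $s_1,s_2,s_3$ be the slopes of the sides, which are distinct. Denote the second divided difference by
$$
f[s]=\sum_{j}\frac{f(s_j)}{\prod_{i\ne j}(s_j-s_i)} .
$$

\begin{lemma}\label{Ldd}
There is $\lambda\ne0$, depending only on the triangle, with the following property. If $K(x+iy)=f(y/x)/x$ with $f>0$, and $L=g(y/x)K$, then
$$
2p_{K,L}=\lambda^{-2}f(s_1)f(s_2)f(s_3)\Big\{\big(g(s_1)+g(s_2)+g(s_3)\big)\,(1/f)[s]-(g/f)[s]\Big\}.
$$
\end{lemma}

\begin{proof}
Write the cyclically oriented sides as $w_j=\xi_j(1+is_j)$. Since $\sum w_j=0$, we have $\xi_1=\lambda(s_2-s_3)$ and cyclically. By oddness,
$$
2p_{K,L}=-\sum_{i\ne j}K(w_i)L(w_j)=\lambda^{-2}\sum_{\rm cyc}\frac{f(s_2)f(s_3)\,(g(s_2)+g(s_3))}{(s_1-s_2)(s_1-s_3)},
$$
which is the stated expression.
\end{proof}

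The kernel $\kappa_m$ corresponds to $f=u^m$, where $u(s)=1/(1+s^2)$. Let $E_1,E_2,E_3$ be the elementary symmetric functions of the numbers $u_j=u(s_j)\in(0,1]$. Put
$$
S=s_1^2+s_2^2+s_3^2,\qquad P=s_1s_2+s_1s_3+s_2s_3,\qquad H_k=(s^{2k+2})[s].
$$
Thus $H_{-1}=0$, $H_0=1$ and $H_1=S+P\in[S/2,2S]$. Lemma~\ref{Ldd} gives
\begin{equation}\label{pm}
\frac{p_{\kappa_m}}m=\lambda^{-2}E_3^mA_m,\qquad A_m=\frac{(1+s^2)^m[s]}m=\sum_{k\ge0}\binom{m-1}k\frac{H_k}{k+1}.
\end{equation}

\begin{lemma}\label{Lconj}
The sequence $p_{\kappa_m}/m$ is non-increasing in $m$.
\end{lemma}

\begin{proof}
We first show that $H_{k+1}\le SH_k$ for $k\ge1$. Let $S_2,S_3$ be the second and third elementary symmetric functions of the $s_j^2$. Each $s_j^2$ is a root of $x^3-Sx^2+S_2x-S_3$, so
\begin{equation}\label{rec}
H_{k+1}=SH_k-S_2H_{k-1}+S_3H_{k-2},\qquad k\ge1.
\end{equation}
For $k=1$ this gives $H_2\le SH_1$, and also $H_2\ge SH_1-S^2/3\ge SH_1/3$.

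By the Hermite--Genocchi formula, $H_k=(k+1)(2k+1)M_k$, where $M_k>0$ is the moment of order $2k$ of a fixed probability measure. The ratios $M_k/M_{k-1}$ are non-decreasing. So for $k\ge2$,
$$
\frac{H_k}{H_{k-1}}\ge\frac{M_2}{M_1}=\frac25\,\frac{H_2}{H_1}\ge\frac{2S}{15}.
$$
Together with $H_1\ge S/2$, this shows that $H_k\ge SH_{k-1}/9$ for all $k\ge1$. Since $SS_2\ge9S_3$, we get $S_2H_{k-1}\ge S_3H_{k-2}$ for $k\ge2$. Now \eqref{rec} yields $H_{k+1}\le SH_k$.

As $H_1\le2S$, we have $H_{k+1}/(k+2)\le SH_k/(k+1)$ for all $k\ge0$. Therefore
$$
A_{m+1}-A_m=\sum_{k\ge0}\binom{m-1}k\frac{H_{k+1}}{k+2}\le SA_m .
$$
Since $(1+S)E_3\le1$, the lemma follows from \eqref{pm}.
\end{proof}

Write $q(K,L)=p_{K,L}/p_{\kappa_1}$ and $Q=q(\kappa_2,\kappa_2)$. From $u=\Im\frac1{s-i}$ we get
$$
u[s]=\Im\prod_j(s_j-i)^{-1}=E_3(P-1).
$$
Also $E_3(3+S)=E_2$. Hence
\begin{equation}\label{Q}
Q=E_3(2+S+P)=E_2+u[s]>0 ,
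\end{equation}
and Lemma~\ref{Ldd} gives
\begin{equation}\label{qs}
2q(\kappa_1,\kappa_2)=E_1,\qquad 2q(\kappa_1,\kappa_3)=E_1^2-E_2-Q,\qquad 2q(\kappa_2,\kappa_3)=E_1Q-E_3 .
\end{equation}

\begin{lemma}\label{Lleft}
Let $L=10^{-4}\kappa_1+\kappa_2-0.3\,\kappa_3$. If $t\le-1.39$, then $-p_{k_t,L}\ge10^{-4}p_{\kappa_1}$.
\end{lemma}

\begin{proof}
Put $\tau=-t$. Since $2q(-k_t,\kappa_1)=2\tau-E_1$, it suffices to prove that
$$
R:=2q(-k_t,\kappa_2-0.3\kappa_3)\ge10^{-4}E_1.
$$
By \eqref{qs},
$$
R=\tau E_1-2Q-0.3\tau(E_1^2-E_2-Q)+0.3(E_1Q-E_3).
$$
The coefficient of $\tau$ is at least $E_1-0.3E_1^2\ge0$, so we may assume $\tau=1.39$. Put $v=E_1/3$ and $B=1.583-0.9v\ge0.683$. Then
$$
R=4.17v-3.753v^2+0.417E_2-0.3E_3-BQ .
$$

Since $(u_js_j)^2=u_j(1-u_j)$, we have
$$
E_3P=\sum_{\rm cyc}u_3(u_1s_1)(u_2s_2)\le\tfrac12\sum_{i\ne j}u_iu_j(1-u_j)=E_2-\tfrac12(E_1E_2-3E_3).
$$
So \eqref{Q} gives $Q\le(2-\frac32v)E_2+\frac12E_3$. Next let $V=\frac12\sum(u_j-v)^2$. As $u_j-v\le1-v$,
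$$
E_2=3v^2-V,\qquad E_3=v^3-vV+\tfrac13\sum(u_j-v)^3\le v^3-\tfrac{5v-2}3V.
$$
We substitute first the bound for $Q$ and then these two relations. This gives
$$
R\ge v\big(4.17-12v+11.432v^2-3.6v^3\big)+V\big(\tfrac{5-2v}3B+0.5v-0.617\big).
$$
The coefficient of $V$ is at least $0.683-0.617>0$. With $d=1-v\ge0$, the cubic in the first bracket equals
$$
0.002-0.064d+0.632d^2+3.6d^3\ge0.002-\frac{0.064^2}{4\cdot0.632}>3\cdot10^{-4}.
$$
Thus $R\ge3\cdot10^{-4}v=10^{-4}E_1$.
\end{proof}

On the other side of the interval we also use the non-negativity of the squared norm of an auxiliary singular integral. Put
\begin{equation}\label{Ka}
a=4t+3,\qquad K_a=4k_t=\Re\Big(\frac az+\frac{\bar z}{z^2}\Big),\qquad K_a^*(z)=K_{-a}(iz).
\end{equation}

\begin{lemma}\label{Lright}
If $-1/8\le t\le3/8$, then
$$
1.3\,p_{K_a}+(7-2a)\,p_{K_a,\kappa_1}\ge0.3\,p_{K_a^*}+0.01\,p_{\kappa_1}.
$$
\end{lemma}

\begin{proof}
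Let $s_j=\tan\theta_j$ and $\zeta_j=e^{2i\theta_j}$, so that $u_j=(1+\Re\zeta_j)/2$. Put
$$
W=\zeta_1+\zeta_2+\zeta_3,\qquad X=\Re W,\qquad Y=\Re\sum_{i<j}\zeta_i\zeta_j,\qquad Z=\Re(\zeta_1\zeta_2\zeta_3).
$$
Then $2E_1=3+X$ and $16E_2=9+8X+2Y+|W|^2$. Moreover,
$$
-8u[s]=8\cos(\theta_1+\theta_2+\theta_3)\prod_j\cos\theta_j=\Re\prod_j(1+\zeta_j)=1+X+Y+Z .
$$
So $16Q=7+6X+|W|^2-2Z$. Since $K_a=4\kappa_2+(a-3)\kappa_1$, we obtain
$$
q(K_a,\kappa_1)=a+X,\qquad q(K_a,K_a)=|a+W|^2-2-2Z .
$$
Rotation by $\pi/2$ changes $\zeta_j$ to $-\zeta_j$ and preserves the curvature. Hence $q(K_a^*,K_a^*)=|a+W|^2-2+2Z$. It follows that
$$
1.3\,q(K_a,K_a)+(7-2a)\,q(K_a,\kappa_1)-0.3\,q(K_a^*,K_a^*)=F+7a-a^2-2,
$$
where $F=|W|^2+7X-3.2Z$. For $2.5\le a\le4.5$ we have $7a-a^2\ge11.25$. It remains to show that $F\ge-9.24$ for all unimodular $\zeta_1,\zeta_2,\zeta_3$.

Suppose the $\zeta_j$ are distinct. Then $i(\zeta_1-\zeta_2)$ and $i(\zeta_1-\zeta_3)$ are independent over $\mathbb R$. So $W$ can be moved in any direction while $\zeta_1\zeta_2\zeta_3$ stays fixed. As $W\ne-7/2$, such a point does not minimize $F=|W+\frac72|^2-\frac{49}4-3.2Z$.

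We may therefore take $\zeta_1=\zeta_2=-e^{i\varphi}$ and $\zeta_3=-e^{i\psi}$. With $d=1-\cos\varphi\ge0$,
$$
F=-9+14d+\Re(e^{i\psi}\Xi),\qquad \Xi=4e^{-i\varphi}+3.2e^{2i\varphi}-7 .
$$
One computes $|\Xi|^2=0.04+4.8d+217.6d^2-102.4d^3$. Hence
$$
(0.24+14d)^2-|\Xi|^2=0.0176+d\,(1.92-21.6d+102.4d^2)>0,
$$
because the last quadratic has negative discriminant. Thus $F\ge-9.24$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Write $\|K\|=\|T_{K,\eps}1\|_{L^2(\mu)}$ and $\Delta=C_*\sqrt{\mu(\C)}$. Lemma~\ref{Lconj} is the inequality in Theorem~\ref{T3}. With Lemma~\ref{LMV} it gives
\begin{equation}\label{norms}
\|\kappa_N\|\le\sqrt{N/n}\,\|\kappa_n\|+C\Delta .
\end{equation}

If $t\le-1.39$, then Lemmas \ref{LMV} and \ref{Lleft} and \eqref{norms} give
$$
\|\kappa_1\|^2\lesssim\|k_t\|\,\|L\|+\Delta^2\lesssim\|k_t\|\big(\|\kappa_1\|+\Delta\big)+\Delta^2 .
$$
If $-1/8\le t\le3/8$, we integrate Lemma~\ref{Lright} and discard $\|K_a^*\|^2\ge0$. This gives
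$$
\|\kappa_1\|^2\lesssim\|k_t\|^2+\|k_t\|\,\|\kappa_1\|+\Delta^2 .
$$
If $t>3/8$, the same bound follows from $q(k_t,\kappa_1)=E_1/2+t\ge t$. In each case \eqref{main} follows.

The remaining steps are those of \cite{CMT1}. Suppose $T_{k_t}$ is bounded, and apply \eqref{main} to $\mu\lfloor Q$ for each square $Q$. We obtain the hypothesis of Theorem~\ref{C}(a) for $\kappa_1$. It also holds for $\Im(1/z)$, whose permutations are the same. So the Cauchy transform is bounded. The converse follows in the same way from \eqref{norms}.

Likewise, \eqref{norms} gives
$$
\big(|t|-\sqrt{N/n}\,\big)\|\kappa_n\|\le\|\kappa_N+t\kappa_n\|+C\Delta.
$$
So for $|t|>\sqrt{N/n}$, boundedness of $T_{\kappa_N+t\kappa_n}$ implies that of $T_{\kappa_n}$.

Now (i) and (ii) follow from Theorem~\ref{A} and David's theorem. For (i), note that up to a null set $E$ is a countable union of sets on which $\HH$ has linear growth.
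\end{proof}

\section{The proof of Theorem \ref{T2}}

A \emph{density} is a measure given by a bounded, compactly supported, non-negative function on $\C$. For a density $\nu$ the function $k_t*\nu$ is continuous, and $\int k_t*\nu\,d\nu=0$ by oddness. Put
$$
\EE(\nu)=\int|k_t*\nu|^2\,d\nu,\qquad M\nu(z)=\sup_{r>0}\frac{\nu(B(z,r))}r .
$$

\subsection{A criterion}
The next lemma iterates on a sparse grid, as Jaye and Nazarov do in \cite{JN}. Their building block is a disc on which the potential vanishes. We allow a non-zero potential, and only a small part of the block needs to be dense.

\begin{lemma}\label{Lcrit}
Suppose there is $c_0>0$ such that for every $\eta>0$ some density $\nu$ satisfies
\begin{equation}\label{crit}
M\nu\le1\ \text{ on }\C,\qquad \EE(\nu)<\eta\,\nu\{M\nu>c_0\}.
\end{equation}
Then the conclusion of Theorem~\ref{T2} holds for $k_t$.
\end{lemma}

\begin{proof}
Condition \eqref{crit} is preserved when $\nu$ is replaced by the image of $m\nu$ under $w\mapsto mw$. So we may assume $\nu(\C)=1$. For each $\eta=2^{-j}$, list the corresponding $\nu$ exactly $\lceil1/\nu\{M\nu>c_0\}\rceil$ times. This gives probability densities $\nu_0,\nu_1,\dots$ with
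$$
M\nu_n\le1,\qquad\sum\EE(\nu_n)<\infty,\qquad\sum\nu_n\{M\nu_n>c_0\}=\infty .
$$

\emph{Construction.} Let $W_n$ be independent random points with laws $\nu_n$, and let $Z_0=W_0$. Suppose $Z_{n-1}$ has been defined and its law $\mu_{n-1}$ is a density bounded by $A$. Take a grid of squares $Q$ of small side $\ell=\ell_n$, with centres $z_Q$ and masses $m_Q=\mu_{n-1}(Q)\le A\ell^2$. Put
$$
Z_n=z_Q+m_QW_n\quad\text{when }Z_{n-1}\in Q .
$$
The law $\mu_n$ of $Z_n$ is a density consisting of one copy of $\nu_n$ within distance $O(\ell^2)$ of each $z_Q$. For small $\ell$ we have $|Z_n-Z_{n-1}|\le\ell$.

For $w\in\spt\nu_n$ and $m_Q>0$,
$$
k_t*\mu_n(z_Q+m_Qw)=k_t*\nu_n(w)+k_t*\mu_{n-1}(z_Q)+O(\ell\log(1/\ell)).
$$
Indeed, $Q$ and its neighbours contribute $O(\ell)$ to the error, and a square at distance $d\ge\ell$ contributes $O(\ell^3/d^2)$. Since $k_t*\nu_n$ has mean zero with respect to $\nu_n$, we get
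$$
\EE(\mu_n)\to\EE(\mu_{n-1})+\EE(\nu_n)\qquad\text{as }\ell\to0.
$$

A disc of radius $r\le\ell/4$ meets at most one copy, so its $\mu_n$-mass is at most $r$. For $r>\ell/4$,
$$
\mu_n(B(z,r))\le\mu_{n-1}(B(z,r+\ell))\le\min\big\{25\pi Ar^2,\ (r+\ell)\sup M\mu_{n-1}\big\}.
$$
Hence $\sup M\mu_n\le\max\{1,(1+25\pi A\ell)\sup M\mu_{n-1}\}$.

We can therefore choose the $\ell_n$ successively so small that $\sup M\mu_n<2$ and $\sup_n\EE(\mu_n)<\infty$. We also require
$$
9\pi A\ell_n\le\frac1n,\qquad\sum_{j>n}\ell_j\le\min\Big\{\ell_n,\ \frac{c_0}{\pi\|\nu_n\|_\infty}\min_{m_Q>0}m_Q\Big\}.
$$
Then $Z_n$ converges uniformly to some $Z$. Its law $\mu$ has compact support and satisfies $M\mu\le2$.

\emph{Upper and lower densities.} For every $z$,
$$
\mu(B(z,\ell_n))\le\mu_{n-1}(B(z,3\ell_n))\le\ell_n/n .
$$
So the lower density of $\mu$ vanishes everywhere.

By the Borel--Cantelli lemma, almost surely $M\nu_n(W_n)>c_0$ for infinitely many $n$. For such $n$ there is $r$ with $\nu_n(B(W_n,r))>c_0r$. Necessarily $c_0/(\pi\|\nu_n\|_\infty)\le r\le1/c_0$. Therefore
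$$
\mu(B(Z,3m_Qr))\ge\mu_n(B(Z_n,m_Qr))>c_0m_Qr .
$$
So $\limsup_{r\to0}\mu(B(z,r))/r\ge c_0/3$ on a Borel set $F$ of full measure. By the standard density theorems \cite[Theorem 6.9]{Mat}, $\mu$ and $\HH\lfloor F$ are comparable. A subset of a Lipschitz graph has positive lower density at almost all of its points, so $F$ is purely unrectifiable.

\emph{The maximal operator.} For a measure $\sigma$, write $T_r\sigma$ for the truncation of $k_t*\sigma$ at distance $r$, and $T_*\sigma=\sup_r|T_r\sigma|$. Let $\sigma=\mu_n$ and let $\mathcal M_\sigma$ be the centred maximal operator of $\sigma$. A standard Cotlar-type argument gives
\begin{equation}\label{cot}
T_*\sigma\lesssim1+\mathcal M_\sigma(k_t*\sigma)\quad\text{on }\spt\sigma .
\end{equation}
To see this, fix $z\in\spt\sigma$ and $r>0$. Let $R$ be the first of the radii $4^jr$, $j\ge0$, with $\sigma(B(z,4R))\le64\,\sigma(B(z,R))$. Summing a geometric series gives $|T_r\sigma(z)-T_{4R}\sigma(z)|\lesssim1$.

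Take a $(1/R)$-Lipschitz function $\phi$ with $\chi_{B(z,R)}\le\phi\le\chi_{B(z,2R)}$, and let $\sigma'=\sigma\lfloor B(z,4R)$. By oddness,
$$
\Big|\int\phi\,(k_t*\sigma')\,d\sigma\Big|=\frac12\Big|\iint k_t(x-y)(\phi(x)-\phi(y))\,d\sigma'd\sigma'\Big|\lesssim\frac{\sigma'(\C)^2}R\lesssim\int\phi\,d\sigma .
$$
On $B(z,2R)$ we have $k_t*(\sigma-\sigma')=T_{4R}\sigma(z)+O(1)$. Averaging against $\phi\,d\sigma$ proves \eqref{cot}.

The norm of $\mathcal M_\sigma$ on $L^2(\sigma)$ is bounded by an absolute constant. Hence $\sup_n\int(T_*\mu_n)^2d\mu_n<\infty$. Continuous truncations differ from sharp ones by $O(1)$ and pass to the limit, so
$$
T_*\mu(Z)\le C+\liminf_n T_*\mu_n(Z_n).
$$
By Fatou's lemma, $T_*\mu\in L^2(\mu)$. Let $G$ be given by Theorem~\ref{C}(b). Any compact $E\subset F\cap G$ with $\mu(E)>0$ has the required properties.
\end{proof}

\subsection{The range $-1\le t\le-1/2$}
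Here $|a|\le1$ in \eqref{Ka}, and we use ellipses. Potentials of this type are known to be linear inside ellipses; compare \cite{Ell}. If $N$ is a kernel and $\mathbb D$ is the unit disc, polar coordinates centred at $w\in\mathbb D$ give
$$
N*\chi_{\mathbb D}(w)=\int_0^{2\pi}N(e^{i\theta})\Re(we^{-i\theta})\,d\theta .
$$
For $-1<\beta<1$ let $D_\beta=\{w+\beta\bar w:w\in\mathbb D\}$. Take $N(w)=a/z+\bar z/z^2$ with $z=w+\beta\bar w$. With $\zeta=e^{-2i\theta}$,
$$
N(e^{i\theta})=e^{-i\theta}\Big(\frac a{1+\beta\zeta}+\frac{\beta+\zeta}{(1+\beta\zeta)^2}\Big).
$$
Only the constant term $a+\beta$ of this power series in $\zeta$ contributes to the integral. Therefore
$$
k_t*\chi_{D_\beta}(w+\beta\bar w)=\tfrac\pi4(1-\beta^2)(a+\beta)\Re w,\qquad w\in\mathbb D .
$$

Let $\nu=\chi_{D_\beta}/(4(1-|\beta|))$. The ellipse lies in a strip of width $2(1-|\beta|)$, so $M\nu\le1$. Its diameter is less than $4$ and $\nu(\C)\ge\pi/4$, so $M\nu>1/6$ on $D_\beta$. Finally, $|k_t*\nu|\le|a+\beta|$ on $D_\beta$. Letting $\beta\to-a$ gives \eqref{crit} with $c_0=1/6$.

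\subsection{A periodic equilibrium}
From now on $t=-1-\alpha$ with $0<\alpha\le1/5$, and
$$
\omega(r)=(\alpha+r/2)e^{-r}.
$$
We will split a horizontal line into two nearby lines carrying interlaced periodic densities. The following lemma provides a splitting that creates no new potential on the support and increases the integral of the cube of the density. Bars denote averages over a period.

\begin{lemma}\label{Lper}
There are $h>0$ and a bounded even function $\varrho=1+2\sum_{k\ge1}x_k\cos kx\ge0$ such that $\overline{\varrho^3}>4$ and $\varrho\Psi=0$ almost everywhere, where
$$
\Psi(x)=2\pi\sum_{k\ge1}\big(\alpha+(-1)^k\omega(kh)\big)x_k\sin kx .
$$
\end{lemma}

\begin{proof}
\emph{Choice of $h$.} We have $\omega(\log2.5)/\alpha\ge0.4(1+2.5\log2.5)>1.3$. So there is $h>\log2.5$ with $\omega(h)/\alpha=1.3$. Put $m_k=\omega(kh)/\alpha$ and $\lambda_k=1+(-1)^km_k$. Then
$$
m_k=1.3k\,e^{-(k-1)h}-(k-1)e^{-kh},
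$$
and this expression increases with $e^{-h}\le0.4$. Hence
\begin{equation}\label{mk}
m_1=1.3,\qquad 0<m_k\le b_k:=(0.4+0.9k)\,0.4^{k-1}.
\end{equation}
The $b_k$ decrease, and $b_2=0.88$, $b_3=0.496$, $b_4=0.256$, $b_5<0.13$.

\emph{A minimizer.} For an even probability measure $\sigma$ on $\mathbb R/2\pi\mathbb Z$, put $x_k=\int\cos kx\,d\sigma$ and
$$
I(\sigma)=\sum_{k\ge1}\frac{\lambda_k}kx_k^2=-\iint\log\Big|2\sin\frac{x-y}2\Big|\,d\sigma\,d\sigma+\sum_{k\ge1}(-1)^k\frac{m_k}kx_k^2 .
$$
This functional is weakly lower semicontinuous, so it has a minimizer $\sigma$. After a translation by $\pi$ if necessary, $x_1\ge0$.

We use the loop equations familiar from unitary matrix models such as that of \cite{GW}. Let $U(x)=2\sum_k(-1)^{k+1}m_kx_k\sin kx$, a smooth function. Push $\sigma$ forward by $x\mapsto x+\epsilon\sin nx$ and differentiate at $\epsilon=0$. With $x_0=1$, this gives
\begin{equation}\label{loop}
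\int U\sin nx\,d\sigma=\frac12\iint\cot\frac{x-y}2\,(\sin nx-\sin ny)\,d\sigma\,d\sigma=\sum_{j=1}^nx_jx_{n-j}.
\end{equation}
In terms of the function $\Phi(z)=1+2\sum_k x_kz^k$ on $\mathbb D$, we have
$$
\Phi(z)=\int\frac{1+ze^{-ix}}{1-ze^{-ix}}\,d\sigma(x),\qquad\Phi(z)^2=1+2i\int\frac{1+ze^{-ix}}{1-ze^{-ix}}\,U(x)\,d\sigma(x).
$$
Since $U$ is Lipschitz, $\Phi(re^{i\theta})^2=2iU(\theta)\Phi(re^{i\theta})+O(1)$. So $\Phi$ is bounded, and $d\sigma=\varrho\,dx/2\pi$ with $\varrho$ bounded.

The boundary values of $\Phi$ are $\varrho+i\tilde\varrho$, where $\tilde\varrho=2\sum x_k\sin kx$. Taking imaginary parts in the formula for $\Phi^2$ gives $\varrho\tilde\varrho=\varrho U$. As $\Psi=\pi\alpha(\tilde\varrho-U)$, we have $\varrho\Psi=0$.

\emph{The cubic estimate.} Suppose that $\overline{\varrho^3}\le4$. The mean of $\Re\Phi^3$ is $1$, so $\overline{\varrho^3}=1+3\int\tilde\varrho^2d\sigma$. Hence $\int\tilde\varrho^2d\sigma\le1$. By \eqref{loop}, $x_1=\int\tilde\varrho\sin x\,d\sigma$. The Cauchy--Schwarz inequality now gives
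\begin{equation}\label{cs}
2x_1^2\le1-x_2 .
\end{equation}

Let $J=\sum_{k\ge3}\lambda_kx_k^2/k\ge0$. Equation \eqref{loop} with $n=1$ reads
$$
0.3x_1=\sum_{k\ge1}(-1)^{k+1}(m_k+m_{k+1})x_kx_{k+1}.
$$
By \eqref{mk}, the term $k=2$ is at most $x_2^2+0.49x_3^2$, and the term $k=3$ is at most $0.3x_3^2+0.5x_4^2$. Each later term is at most $b_k(x_k^2+x_{k+1}^2)$. The total coefficients of $x_3^2$, $x_4^2$ and $x_k^2$ ($k\ge5$) are thus at most $0.79$, $0.756$ and $2b_{k-1}\le2.56/k$. Each is less than the corresponding $5\lambda_k/k$. Hence
\begin{equation}\label{vir}
0.3x_1\le(m_1+m_2)x_1x_2+x_2^2+5J,\qquad1.3\le m_1+m_2\le2.18 .
\end{equation}

Now compare $\sigma$ with the measure whose density is
$$
\frac1{108}\Big|\sum_{j=0}^5v_je^{ijx}\Big|^2,\qquad(v_j)=(-1,2,7,7,2,-1).
$$
Its coefficients $x_1,\dots,x_5$ are $(73,14,-10,-4,1)/108$, and the others vanish. Since $\lambda_1=-0.3$, $\lambda_3,\lambda_5\le1$ and $\lambda_4\le1.256$, minimality gives
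\begin{equation}\label{en}
J\le0.3x_1^2-0.1337+\tfrac12\lambda_2(y_0^2-x_2^2),\qquad y_0=\tfrac7{54}.
\end{equation}
Here $0.5\le\lambda_2/2\le0.94$ and $0.94y_0^2<0.0158$. As $J\ge0$, we get $x_1\ge0.626$. Inserting \eqref{cs} into \eqref{en} gives
$$
J\le0.0163-0.15x_2+\tfrac12\lambda_2(y_0^2-x_2^2).
$$
We separate three cases.

1) If $x_2\ge y_0$, then $J<0$, which is impossible.

2) If $0\le x_2<y_0$, then $J\le0.0321-0.15x_2-0.94x_2^2$ and $0.3-2.18x_2>0$. So \eqref{vir} gives
$$
0.626\,(0.3-2.18x_2)\le0.1605-0.75x_2-3.7x_2^2 .
$$
Hence $3.7x_2^2-0.615x_2+0.0273\le0$. But this quadratic has negative discriminant.

3) If $x_2<0$, then $J\le0.0321+0.15|x_2|-0.5x_2^2$. So \eqref{vir} gives
$$
0.1878\le0.3x_1\le0.1605+(0.75-1.3\cdot0.626)|x_2|\le0.1605,
$$
which is false.

Thus $\overline{\varrho^3}>4$.
\end{proof}

\subsection{The range $-6/5\le t<-1$}
Like Huovinen \cite{H}, we work with horizontal segments. His kernel vanishes on them and ours does not; Lemma~\ref{Lper} makes up for this. We have
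$$
-k_t(x+iy)=\frac{\alpha x}{x^2+y^2}+\frac{xy^2}{(x^2+y^2)^2}.
$$
Convolution with this function in $x$ is the Fourier multiplier $S_y$ with symbol $-i\pi\sgn(\xi)\,\omega(|\xi y|)$. The operators $S_y$, $y\in\mathbb R$, are uniformly bounded on $L^2(\mathbb R)$ and strongly continuous in $y$, including at $y=0$.

A \emph{layered measure} is a finite sum $\mu=\sum_j\rho_j(x)\,dx\otimes\delta_{y_j}$, where the $y_j$ are distinct and the $\rho_j\ge0$ are bounded and supported in $[0,1]$. For such a measure put
$$
F_j=\sum_lS_{y_j-y_l}\rho_l,\qquad\EE(\mu)=\sum_j\int F_j^2\rho_j\,dx .
$$
Let $L=\|\varrho\|_\infty\ge1$. By Lemma~\ref{Lper} we can fix $\gamma\in(0,2)$ with
$$
\Lambda:=2^{-\gamma}\,\overline{\varrho^{1+\gamma}}>1 .
$$
For $0<\delta<1$, let $\mathcal F$ be the family of layered measures with
$$
\rho_j\le L,\qquad\mu(\C)<1,\qquad\sup M\mu<3L,\qquad\EE(\mu)<\delta^3 .
$$
It contains $\delta\chi_{[0,1]}dx\otimes\delta_0$, because $\|S_0\|=\pi\alpha<1$.

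\emph{Splitting.} Let $\mu\in\mathcal F$ and $\phi_j=\rho_j\chi_{\{\rho_j<1\}}$. For a large integer $N$, define $\mu^N$ by replacing each layer with the two layers
$$
\rho_j-\phi_j+\tfrac12\phi_j\varrho(Nx)\ \text{ at height }y_j,\qquad\tfrac12\phi_j\varrho(Nx+\pi)\ \text{ at height }y_j+h/N .
$$
We claim that $\mu^N\in\mathcal F$ for large $N$.

The two new functions have sum at most $L$. So discs of radius $r<r_0$ have mass at most $2Lr$, where $r_0>0$ depends only on $\mu$. Also $\mu^N\to\mu$ weakly, and $\mu$ gives no mass to circles. Hence the total masses converge, and the masses of discs with radii in $[r_0,1]$ converge uniformly. This proves the first three conditions.

For the last condition, let $\phi$ be bounded and supported in $[0,1]$, and let $k\ne0$ be an integer. Plancherel's theorem and dominated convergence give the following limits in $L^2(\mathbb R)$ as $N\to\infty$:
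\begin{gather*}
S_{y(N)}(\phi e^{ikNx})\to0\quad\text{if }y(N)\to y\ne0,\\
S_{r/N}(\phi e^{ikNx})+i\pi\sgn(k)\,\omega(|kr|)\,\phi e^{ikNx}\to0\quad\text{for fixed }r\in\mathbb R .
\end{gather*}
For $2\pi$-periodic $g$ we have $\|\phi\,g(N\cdot)\|_2\lesssim\|g\|_{L^2(0,2\pi)}$ uniformly in $N$. So we may sum these relations over the Fourier series of $\varrho$. The zero frequency is handled by the strong continuity of $S_y$. Up to errors tending to zero in $L^2$, the potentials on the two new layers are therefore
$$
F_j+\tfrac12\phi_j\Psi(Nx)\qquad\text{and}\qquad F_j+\tfrac12\phi_j\Psi(Nx+\pi).
$$
Since $\varrho\Psi=0$ and $\phi_j(\rho_j-\phi_j)=0$, the extra terms vanish wherever the corresponding layer has mass. The sum of the two new functions tends to $\rho_j$ weak-$*$ in $L^\infty$. Hence $\EE(\mu^N)\to\EE(\mu)$, and the claim follows.

\emph{An almost extremal measure.} Put $\mathcal W(\mu)=\sum_j\int\rho_j^{1+\gamma}dx$ and $\mathcal W^*=\sup_{\mathcal F}\mathcal W$. Then $\delta^{1+\gamma}\le\mathcal W^*\le L^\gamma$. For $\mu\in\mathcal F$,
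$$
\mathcal W^*\ge\lim_N\mathcal W(\mu^N)=\mathcal W(\mu)+(\Lambda-1)\sum_j\int\phi_j^{1+\gamma}dx .
$$
So if $\mathcal W(\mu)$ is close enough to $\mathcal W^*$, the sets $\{\rho_j\ge1\}$ contribute at least $\mathcal W^*/2$ to $\mathcal W(\mu)$. For such $\mu$,
\begin{equation}\label{dense}
\sum_j\int_{\{\rho_j\ge1\}}\rho_j\,dx\ge\frac{\delta^{1+\gamma}}{2L^\gamma}.
\end{equation}

\emph{Thickening.} Let $\nu_\epsilon$ be the average of the translates of this $\mu$ by $iy$, $0\le y\le\epsilon$. It is a density, and $M\nu_\epsilon\le3L$. By the strong continuity of $S_y$, we have $\EE(\nu_\epsilon)\to\EE(\mu)<\delta^3$ as $\epsilon\to0$.

If $x$ is a Lebesgue point of $\rho_j$ with $\rho_j(x)\ge1$, then $M\nu_\epsilon>1/2$ on $\{x\}\times[y_j,y_j+\epsilon]$ for all small $\epsilon$. By \eqref{dense}, for small $\epsilon$,
$$
\nu_\epsilon\{M\nu_\epsilon>1/2\}\ge\frac{\delta^{1+\gamma}}{4L^\gamma}.
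$$
Thus $\nu=\nu_\epsilon/(3L)$ satisfies \eqref{crit} with $c_0=1/(6L)$ and $\eta=C(t)\,\delta^{2-\gamma}$. Since $\gamma<2$ and $\delta$ is arbitrary, Lemma~\ref{Lcrit} applies. This completes the proof of Theorem~\ref{T2}. \qed

\section{Additional remarks}

Theorems \ref{T1} and \ref{T2} do not give a complete classification. Statement (i) for $k_t$ remains open for
$$
t\in(-1.39,-1.2)\cup(-1/2,-1/8),
$$
apart from whatever is covered by the constant $t_0$ of \cite{CMT2}. We do not claim that any of the four endpoints is optimal. The theorems do show that the largest $\tau$ for which (i) holds on $(-\infty,\tau)$ lies in $[-1.39,-1.2]$.

Like the example in \cite{JN}, the sets in Theorem~\ref{T2} have zero lower density. They therefore give no information about (ii). We know of no counterexample to (ii) among the kernels $k_t$ other than Huovinen's at $t=-1$.

\end{document}
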